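\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ct}{\mathbf T}
\newcommand{\cl}{\mathcal L}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Well-posedness and smoothing for the Boussinesq equation]
{An elementary proof of local well-posedness and smoothing for the periodic ``good'' Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Oh and Stefanov on local well-posedness and smoothing for the periodic ``good'' Boussinesq equation in $H^{-\al}\times H^{-\al-2}$. Integration by parts in time and the Cauchy--Schwarz inequality take the place of Bourgain spaces and Strichartz estimates. The proof covers $0\le\al<\frac12$ and gains a full derivative; the original theorem covers $0<\al<\frac38$ and gains less than $\min(1-2\al,\frac12)$ derivatives. For data with nonzero mean, we correct the leading term of their representation formula.
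\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{gb}
\left|
\begin{array}{l}
u_{tt}+u_{xxxx}-u_{xx}+(u^2)_{xx}=0,\qquad t>0,\quad x\in\ct=\mathbf R/2\pi\mathbf Z,\\
u(0)=f,\quad u_t(0)=g,
\end{array}\right.
\end{equation}
for the ``good'' Boussinesq equation, with real or complex data in $H^s\times H^{s-2}$.

On the line, the local theory begins with Bona and Sachs \cite{BS}, who treated $s>5/2$. Linares \cite{Li} reached $s=0$ and Farah \cite{Fa} reached $s>-1/4$. Kishimoto and Tsugawa \cite{KT} obtained $s>-1/2$. They rewrote the problem as a quadratic Schr\"odinger equation and modified the $X^{s,b}$ spaces of Bourgain \cite{Bo} in the manner of Bejenaru and Tao \cite{BT}. Compaan and Tzirakis \cite{CT} studied smoothing on the half-line.

On the circle, the result of Fang and Grillakis \cite{FG} at the level of $L^2$ was extended to $s>-1/4$ by Farah and Scialom \cite{FS}. Oh and Stefanov \cite{OS} proved well-posedness for $s=-\al$, $0<\al<3/8$. They also showed that the solution differs from an explicit term by a function in $C_tH^\beta$, for every $\beta<\min(1-3\al,\frac12-\al)$. Their proof combines a normal form with three multilinear $X^{s,b}$ estimates, using the $L^4$ and $L^6$ Strichartz inequalities. Kishimoto \cite{K} then found the sharp range of well-posedness, $s\ge-1/2$. Even for $s>-1/2$, his proof uses a rescaling of the torus, a modified $X^{s,b}$ norm with three components, and the $L^4$ inequality; his theorem does not address smoothing. The recent global results of Chen and Shan \cite{CS} and of Harrop-Griffiths \cite{HG} rest on local theories of the same kind.

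Our purpose is to prove both halves of the theorem of \cite{OS} by elementary means. Well-posedness comes from two observations. The Duhamel integral of the product of two rough waves is one derivative smoother than the waves. The Duhamel integral of the product of a rough wave and such a smoother function is again a rough wave. Hence one can iterate in the sum of the two classes. Smoothing is proved afterwards, from a single trilinear sum. We need no space-time Fourier transform, dyadic decomposition, rescaling or Strichartz estimate. The only estimates that we quote are standard product inequalities in Sobolev spaces.

Several ingredients have earlier sources. Our sum space is a variant of the spaces in \cite{KT,K}, which are modeled on $X^{s,1}$ near the characteristic parabola and on $X^{s+1,0}$ away from it; see also \cite{BT,HG}. Normal forms are due, in this context, to Shatah \cite{Sh}. We implement them by integrating Fourier coefficients by parts, as in \cite{BIT,ET}. That the quadratic normal form gains one derivative was shown in \cite[Lemma 4]{OS}, and we reprove it. The counting at the end of Section \ref{sec:tri} is the one behind Zygmund's $L^4$ inequality \cite{Zy}. What simplifies the trilinear estimate, and improves it, is a cancellation between the two half-wave normal forms, which are estimated separately in \cite{OS}.

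We now fix notation. Subscripts $j,k,n$ denote Fourier coefficients in $x$, so that $f_n=\frac1{2\pi}\int_0^{2\pi}f(x)e^{-inx}\,dx$. We write $\br n=(1+n^2)^{1/2}$, $\|f\|_{H^s}=\|\br n^sf_n\|_{\ell^2}$ and $CH^s=C([0,T];H^s(\ct))$. Let $P_N$ be the projection onto the frequencies $|n|\le N$, let $\Pi f=f-f_0$, and let $L=\sqrt{\p_x^4-\p_x^2}$, whose symbol is $\omega_n=|n|\br n$. The mean of the solution and its primitive are
$$
m(t)=f_0+tg_0,\qquad M(t)=tf_0+\tfrac12t^2g_0 .
$$
By a \emph{solution} of \eqref{gb} we mean a function $u\in CH^{-\al}$, with $u_t\in CH^{-\al-2}$, which takes the given data and satisfies the equation in distributions. Here $(u^2)_{xx}$ stands for the distributional limit of $((P_Nu)^2)_{xx}$. This limit exists for every $u$ in the Banach space $X$ defined in Section \ref{sec:spaces}, which satisfies $CH^{1-\al}\subset X\subset CH^{-\al}$.

\begin{theorem}\label{main}
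Let $0\le\al<1/2$ and $R>0$. There is a time $T\sim_\al(1+R)^{-2}$ such that the following holds whenever $\|f\|_{H^{-\al}}+\|g\|_{H^{-\al-2}}\le R$.

The problem \eqref{gb} has exactly one solution $u\in X$. The map
$$
(f,g)\mapsto(u,u_t)\in CH^{-\al}\times CH^{-\al-2}
$$
is Lipschitz. It sends smooth data to smooth solutions, and is therefore the only continuous extension of the classical solution map. Moreover,
\begin{equation}\label{rep}
u(t)=m(t)+\cos\big(tL-M(t)\big)\Pi f+\sin\big(tL-M(t)\big)L^{-1}\Pi g+z(t),
\end{equation}
where $z\in CH^{1-\al}$. In particular, if $f_0=g_0=0$, then
$$
u-\big[\cos(tL)f+\sin(tL)L^{-1}g\big]\in CH^{1-\al}.
$$
\end{theorem}

Since $1-\al>\min(1-3\al,\frac12-\al)$, all the exponents of \cite[Theorem 1]{OS} are covered. Two points of the comparison need comment.

First, the square of a general element of $CH^{-\al}$ is undefined, so uniqueness requires an interpretation. In \cite{OS} it comes from a contraction for the remainder in an $X^{s,b}$ space. Here it holds in all of $X$, and also in the sense of limits of smooth solutions, which involves no auxiliary space.

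Second, for data of mean zero our formula is that of \cite{OS}. For general data, the arXiv version of \cite{OS} multiplies the free solution by a real exponential, where \eqref{rep} has the phase shift $M(t)$. That version of the formula is false, as we check in Section \ref{sec:fail}, and \eqref{rep} is its corrected form.

\section{Preliminaries}

Throughout, $0\le\al<1/2$ and $0<T\le1$. The constants in $\lesssim$ depend only on $\al$, and $\ve,\ve_1,\ve_2,\ve_3$ denote signs.

\subsection{Reduction to an integral equation}
The standard substitution $w=u-\frac12$ turns the equation into
$$
w_{tt}+w_{xxxx}+(w^2)_{xx}=0 .
$$
The linear equation $w_{tt}+w_{xxxx}=0$ with data $(f-\frac12,g)$ has the solution $c+\cl$, where
$$
c(t)=m(t)-\tfrac12,\qquad
\cl(t,x)=\sum_{n\ne0}\Big(f_n\cos(n^2t)+\frac{g_n}{n^2}\sin(n^2t)\Big)e^{inx}.
$$
Define
$$
I^\pm F(t,x)=\sum_{n\neq0}e^{inx}\int_0^te^{\pm in^2(t-r)}F_n(r)\,dr,
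\qquad D=\frac{I^+-I^-}{2i}.
$$
For $F\in CH^s$, the function $DF$ has zero Cauchy data, and
\begin{equation}\label{D}
\p_tDF=-\tfrac12\p_x^2(I^++I^-)F,\qquad(\p_t^2+\p_x^4)DF=-F_{xx}.
\end{equation}
The equation to be solved is thus
\begin{equation}\label{duh}
w=c+\cl+D(w^2).
\end{equation}

\subsection{Function spaces and linear estimates}\label{sec:spaces}
For an absolutely continuous function $a$ on $[0,T]$, put $\|a\|_*=\sup|a|+\int_0^T|a'|$. The product rule and an integration by parts give, for real $\lambda$ and $0\le t\le T$,
\begin{equation}\label{star}
\|ab\|_*\le\|a\|_*\|b\|_*,\qquad
\Big|\int_0^te^{i\lambda r}a(r)\,dr\Big|\lesssim\frac{\|a\|_*}{\br\lambda}.
\end{equation}
The rough waves of the introduction form the spaces $Y^\pm$. These consist of the functions $y$ with $y_0\equiv0$ and
\begin{equation}\label{Y}
\|y\|_{Y^\pm}=\Big\|\,|n|^{-\al}\|e^{\mp in^2t}y_n(t)\|_*\Big\|_{\ell^2(n\ne0)}<\infty .
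\end{equation}
They are Banach spaces, continuously embedded in $CH^{-\al}$. Hence so are $Y=Y^++Y^-$, with the usual sum norm, and
$$
X=Y+CH^{1-\al},\qquad
\|u\|_X=\inf_{u=y+h}\big(\|y\|_Y+T^{1/2}\|h\|_{CH^{1-\al}}\big).
$$
On each of these spaces, $P_N$ has norm at most one and converges strongly to the identity. We may therefore prove multilinear estimates for functions with finitely many Fourier modes, and extend the operators by continuity. Expressions such as $I^\pm(uv)$ with rough $u,v$ are understood in this way.

Since $\|e^{\mp in^2t}(I^\pm F)_n\|_*\le2\int_0^T|F_n|$, Minkowski's inequality yields
\begin{equation}\label{lin}
\|I^\pm F\|_{Y}\lesssim T\|F\|_{CH^{-\al}},\qquad
\|I^\pm F\|_{CH^s}\le T\|F\|_{CH^s}.
\end{equation}
Since $1-\al>1/2$, the space $H^{1-\al}$ is an algebra. By duality and interpolation,
\begin{equation}\label{prod}
\|hF\|_{H^s}\lesssim\|h\|_{H^{1-\al}}\|F\|_{H^s},\qquad|s|\le1-\al .
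\end{equation}
We use this with $s=-\al$ and $s=1-\al$.

\subsection{Construction of the normal form}
Two waves with frequencies $j$ and $k$ produce the space frequency $n=j+k$ and a time frequency $\tau=\pm j^2\pm k^2$. The response of $D$ to such a forcing is governed by
\begin{equation}\label{G}
G(n,\tau)=\frac12\Big(\frac1{\tau+n^2}-\frac1{\tau-n^2}\Big)=\frac{n^2}{(n^2-\tau)(n^2+\tau)}.
\end{equation}

\begin{lemma}\label{res}
Let $j$, $k$ and $n=j+k$ be nonzero integers, and let $n_{\max}$ and $n_{\min}$ be the largest and the smallest of $|j|,|k|,|n|$. If $\tau=\ve_1j^2+\ve_2k^2$, then
$$
|\tau\pm n^2|\ge n_{\max}n_{\min},\qquad|G(n,\tau)|\le\frac1{|jk|}.
$$
\end{lemma}

\begin{proof}
Both claims are invariant under $\tau\mapsto-\tau$, so let $\ve_1=+1$. Then
$$
(n^2-\tau,\ n^2+\tau)=
\begin{cases}
(2jk,\ n^2+j^2+k^2),&\ve_2=+1,\\
(2nk,\ 2nj),&\ve_2=-1.
\end{cases}
$$
The bound for $G$ can be read off. In modulus, each entry is at least twice the product of two of the numbers $|j|,|k|,|n|$, and the larger of any two of these numbers is at least $n_{\max}/2$. This gives the other bound.
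\end{proof}

For $u\in Y^{\ve_1}$ and $v\in Y^{\ve_2}$, the normal form is
$$
B^{\ve_1,\ve_2}(u,v)=\sum_{jk(j+k)\ne0}G(j+k,\ve_1j^2+\ve_2k^2)\,u_j(t)v_k(t)\,e^{i(j+k)x}.
$$

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to a bilinear and a trilinear estimate}
The next two lemmas are proved in Section \ref{sec:est}. The second is not needed for the contraction argument.

\begin{lemma}\label{bi}
For $u\in Y^{\ve_1}$ and $v\in Y^{\ve_2}$,
$$
\|I^\ve(uv)\|_{CH^{1-\al}}+\|B^{\ve_1,\ve_2}(u,v)\|_{CH^{1-\al}}\lesssim\|u\|_{Y^{\ve_1}}\|v\|_{Y^{\ve_2}}
$$
and
$$
\|D(uv)-B^{\ve_1,\ve_2}(u,v)\|_Y\lesssim\|u\|_{Y^{\ve_1}}\|v\|_{Y^{\ve_2}}.
$$
\end{lemma}

\begin{lemma}\label{tri}
For $u\in Y^{\ve_1}$, $v\in Y^{\ve_2}$ and $w\in Y^{\ve_3}$,
$$
\big\|I^\ve\big(B^{\ve_1,\ve_2}(u,v)\,w\big)\big\|_{CH^{1-\al}}\lesssim\|u\|_{Y^{\ve_1}}\|v\|_{Y^{\ve_2}}\|w\|_{Y^{\ve_3}}.
$$
\end{lemma}

\subsection{Well-posedness}
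Let $y,\tilde y\in Y$ and $h,\tilde h\in CH^{1-\al}$. By Lemma \ref{bi}, \eqref{lin} and \eqref{prod},
\begin{align*}
\|I^\pm(y\tilde y)\|_{CH^{1-\al}}&\lesssim\|y\|_Y\|\tilde y\|_Y,\\
\|I^\pm(yh)\|_{Y}&\lesssim T\|y\|_Y\|h\|_{CH^{1-\al}},\\
\|I^\pm(h\tilde h)\|_{CH^{1-\al}}&\lesssim T\|h\|_{CH^{1-\al}}\|\tilde h\|_{CH^{1-\al}}.
\end{align*}
With the weight $T^{1/2}$ in the norm of $X$, these three bounds give
\begin{equation}\label{key}
\|I^\pm(uv)\|_X\lesssim T^{1/2}\|u\|_X\|v\|_X .
\end{equation}

Let $w\in X$. By \eqref{key}, $I^\pm((P_Nw)^2)\to I^\pm(w^2)$ in $CH^{-\al}$, so we may pass to the limit in \eqref{D}. Thus $\p_tD(w^2)\in CH^{-\al-2}$, the Cauchy data of $D(w^2)$ vanish, and
$$
((P_Nw)^2)_{xx}\to-(\p_t^2+\p_x^4)D(w^2)
$$
in distributions. It follows that $u=w+\frac12$ solves \eqref{gb} exactly when $w-D(w^2)$ solves the linear equation with data $(f-\frac12,g)$, that is, exactly when \eqref{duh} holds.

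We have $\|c+\cl\|_X\le\|\cl\|_Y+\sup|c|\lesssim1+R$. Take $T$ to be a small multiple of $(1+R)^{-2}$. By \eqref{key}, the right side of \eqref{duh} is then a contraction on a ball in $X$ of radius comparable to $1+R$. Its fixed point is a Lipschitz function of the data. By \eqref{D} and \eqref{key}, so is $w_t\in CH^{-\al-2}$.

Restriction to a subinterval does not increase the norm of $X$. Hence \eqref{key} shows that any two solutions in $X$ with the same data agree on an initial interval whose length depends only on their norms. Repeating this finitely many times gives uniqueness on $[0,T]$.

\subsection{Smoothing}
Write the solution as $w=y+h$, with $y=y^++y^-$, $y^\pm\in Y^\pm$ and $h\in CH^{1-\al}$. Put
$$
v=w-c=u-m,\qquad b=\sum_{\ve_1,\ve_2}B^{\ve_1,\ve_2}(y^{\ve_1},y^{\ve_2}).
$$
By Lemma \ref{bi}, $b\in CH^{1-\al}$. By the same lemma, \eqref{lin} and \eqref{prod},
$$
\tilde y:=v-b=\cl+\big[D(y^2)-b\big]+D\big((2y+h)h\big)\in Y.
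$$
Consequently
\begin{equation}\label{gain}
D(v^2)=D(\tilde y^2)+2D(b\tilde y)+D(b^2)\in CH^{1-\al}.
\end{equation}
Here we used Lemma \ref{bi} for the first term, Lemma \ref{tri} for the second, and the algebra property for the third.

It remains to account for the mean. Since $D(c^2)=0$, equation \eqref{duh} reads
\begin{equation}\label{v}
v=\cl+2D(cv)+D(v^2).
\end{equation}
The remainder in \eqref{rep} is $z=v-p$, where $p_0=0$ and, for $n\neq0$,
$$
p_n=f_n\cos\phi_n+\omega_n^{-1}g_n\sin\phi_n,\qquad\phi_n(t)=t\omega_n-M(t).
$$
In the next lines the $O(\cdot)$ terms are uniform in $n$ and $t$, but may depend on $R$. Since $\omega_n^2=n^4+n^2$ and $\omega_n=n^2+O(1)$,
$$
(\phi_n')^2=(\omega_n-m)^2=n^4-2cn^2+O(1).
$$
Also $\phi_n''$ and $\operatorname{Im}\phi_n$ are $O(1)$. With $d_n=|f_n|+n^{-2}|g_n|$, we obtain
$$
p_n''+n^4p_n=2cn^2p_n+O(d_n),\qquad p_n(0)=f_n,\qquad p_n'(0)=g_n+O(d_n).
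$$
By Duhamel's formula, $p=\cl+2D(cp)+\rho$ with $\rho_n=O(n^{-2}d_n)$, so that $\rho\in CH^{2-\al}$. We subtract this from \eqref{v} and use \eqref{gain}:
$$
z-2D(cz)=D(v^2)-\rho\in CH^{1-\al}.
$$
On every $CH^s$, the operator $z\mapsto2D(cz)$ has norm at most $2T\sup|c|$, which is at most $\frac12$ by the choice of $T$. Summing the Neumann series gives $z\in CH^{1-\al}$.

Finally, let the data be smooth. Picard iteration for \eqref{duh} in $CH^s$, $s\ge1$, gives a local classical solution. By the standard inequality $\|w^2\|_{H^s}\le C_s\|w\|_{L^\infty}\|w\|_{H^s}$ and Gronwall's lemma, it remains smooth for as long as it remains bounded. By uniqueness it agrees with the solution in $X$, which is bounded on $[0,T]\times\ct$ by \eqref{rep}. Hence that solution is smooth on $[0,T]$, and Theorem \ref{main} is proved.

\section{Proofs of the bilinear and trilinear estimates}\label{sec:est}

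In Sections \ref{sec:bi} and \ref{sec:tri}, all frequencies are nonzero and all functions have finitely many Fourier modes. We write $U,V,W$ for the nonnegative sequences in \eqref{Y} associated with $u,v,w$. For example, $U_j=|j|^{-\al}\|e^{-i\ve_1j^2t}u_j\|_*$ and $\|U\|_{\ell^2}=\|u\|_{Y^{\ve_1}}$. Note that $|n|^{\al-1}\in\ell^2$, because $\al<1/2$.

\subsection{Proof of Lemma \ref{bi}}\label{sec:bi}
Write $u_jv_k=e^{i\tau t}a_{jk}(t)$ with $\tau=\ve_1j^2+\ve_2k^2$. By \eqref{star}, $\|a_{jk}\|_*\le|jk|^\al U_jV_k$. Integration by parts gives
\begin{equation}\label{ibp}
(I^\ve(uv))_n=\sum_{j+k=n}\frac{u_jv_k}{i(\tau-\ve n^2)}-e^{i\ve n^2t}\sum_{j+k=n}\frac{\tilde a_{jk}}{i(\tau-\ve n^2)},
\end{equation}
where
$$
\tilde a_{jk}(t)=a_{jk}(0)+\int_0^te^{i(\tau-\ve n^2)r}a_{jk}'(r)\,dr,\qquad\|\tilde a_{jk}\|_*\le2\|a_{jk}\|_* .
$$
Now $|n|^{1-\al}|jk|^\al=|n|^{1-2\al}|njk|^\al\le n_{\max}n_{\min}^\al$. Lemma \ref{res} therefore implies
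$$
|n|^{1-\al}\sum_{j+k=n}\frac{\|a_{jk}\|_*}{|\tau-\ve n^2|}
\le\sum_{j+k=n}\big(|n|^{\al-1}+|j|^{\al-1}+|k|^{\al-1}\big)U_jV_k .
$$
The $\ell^2_n$ norm of the right side is $\lesssim\|U\|_{\ell^2}\|V\|_{\ell^2}$. Indeed, use $\ell^2*\ell^2\subset\ell^\infty$ for the first term and $\ell^1*\ell^2\subset\ell^2$ for the other two.

This bounds both terms of \eqref{ibp} in $CH^{1-\al}$, and it bounds the second term in $Y^\ve$ as well. By \eqref{G}, the contribution of the first terms to $D=(I^+-I^-)/(2i)$ is exactly $B^{\ve_1,\ve_2}(u,v)$. All the claims follow. \qed

\subsection{Proof of Lemma \ref{tri}}\label{sec:tri}
Let $n_1,n_2,n_3$ be the frequencies of $u,v,w$, and let $n_4=n_1+n_2+n_3$. Set
$$
n=n_1+n_2=n_4-n_3\ne0,\qquad\tau=\ve_1n_1^2+\ve_2n_2^2,\qquad\sigma=\ve n_4^2-\ve_3n_3^2 .
$$
The time integral in $I^\ve$ has the phase $\tau-\sigma$. By \eqref{star} and duality, it suffices to show that
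\begin{equation}\label{sum}
\sum\mu\,U_{n_1}V_{n_2}W_{n_3}Z_{n_4}\lesssim1,\qquad
\mu=\frac{|G(n,\tau)|\,|n_1n_2n_3|^\al|n_4|^{1-\al}}{\br{\tau-\sigma}},
\end{equation}
for nonnegative unit vectors $U,V,W,Z\in\ell^2$. With $\de=1-2\al\in(0,1]$, we claim that
\begin{equation}\label{mu}
\mu\lesssim|n_1n_2|^{\al-1}+|n_3|^{-\de}\br{\tau-\sigma}^{-1}.
\end{equation}

By Lemma \ref{res}, $|G(n,\tau)|\le|n_1n_2|^{-1}$. If $|\tau-\sigma|\ge\frac12\max(|n_3|,|n_4|)$, this already gives $\mu\lesssim|n_1n_2|^{\al-1}$. Otherwise, apply Lemma \ref{res} to the other pair, $(n_4,-n_3)$. It gives $|\sigma\pm n^2|\ge\max(|n_3|,|n_4|)$, so that $|\tau\pm n^2|\ge\frac12|\sigma\pm n^2|$ and
$$
|G(n,\tau)|\le4|G(n,\sigma)|\le4|n_3n_4|^{-1}.
$$
A geometric mean of the two bounds for $G$ is $|G(n,\tau)|\lesssim|n_1n_2|^{-\al}|n_3n_4|^{\al-1}$. Hence $\mu\lesssim|n_3|^{-\de}\br{\tau-\sigma}^{-1}$, and \eqref{mu} is proved.

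For the first term of \eqref{mu}, sum in $n_3$ using $\sum_{n_3}W_{n_3}Z_{n+n_3}\le1$. What remains is
$$
\sum_{n_1}|n_1|^{\al-1}U_{n_1}\sum_{n_2}|n_2|^{\al-1}V_{n_2}\lesssim1 .
$$
By the Cauchy--Schwarz inequality, the second term contributes at most
\begin{equation}\label{cs}
\Big(\sum\frac{U_{n_1}^2V_{n_2}^2}{|n_3|^{2\de}\br{\tau-\sigma}^{1-\de}}\Big)^{1/2}
\Big(\sum\frac{W_{n_3}^2Z_{n_4}^2}{\br{\tau-\sigma}^{1+\de}}\Big)^{1/2}.
\end{equation}
For fixed $n\ne0$, the expressions
$$
\tau=\ve_1n_1^2+\ve_2(n-n_1)^2,\qquad\sigma=\ve(n+n_3)^2-\ve_3n_3^2
$$
are nonconstant polynomials of degree at most two, in $n_1$ and in $n_3$ respectively. So each takes any given integer value at most twice. For fixed $n_3,n_4$, this gives $\sum_{n_1}\br{\tau-\sigma}^{-1-\de}\lesssim1$. For fixed $n_1,n_2$, it gives
$$
\sum_{n_3}\frac1{|n_3|^{2\de}\br{\tau-\sigma}^{1-\de}}
\le\sum_{n_3}\Big(\frac1{|n_3|^{1+\de}}+\frac1{\br{\tau-\sigma}^{1+\de}}\Big)\lesssim1 .
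$$
Both factors in \eqref{cs} are therefore bounded, and \eqref{sum} follows. \qed

\medskip
\noindent\textbf{Remark.}
The example in \cite[Section 4.4]{OS} shows that the trilinear estimate of that paper cannot gain more than $1-2\al$ derivatives. This is consistent with Lemma \ref{tri}, because that estimate involves only one of the two fractions in \eqref{G}. In the example, $n_1=N+1$, $n_2=-N$ and $\tau=2N+1$. Each fraction then has size $N^{-1}$, while their difference has size $N^{-2}$.

\subsection{Failure of the representation with a real exponential}\label{sec:fail}
This subsection justifies the correction mentioned in the introduction and is not part of the proof. Take $g=0$ and $f_0=a>0$. For $n\ne0$, the $n$th coefficient of the leading term in \cite[Theorem 1]{OS} is $e^{at|n|/\br n}\cos(t\omega_n)f_n$. It differs from the one in \eqref{rep} by $\kappa_n(t)f_n$, where
\begin{align*}
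\kappa_n(t)&=e^{at|n|/\br n}\cos(t\omega_n)-\cos(t\omega_n-at)\\
&=\operatorname{Re}\big[e^{it\omega_n}(e^{at}-e^{-iat})\big]+o(1),\qquad|n|\to\infty .
\end{align*}
By the Riemann--Lebesgue lemma,
$$
\int_0^T\kappa_n^2\,dt\to\frac12\int_0^T|e^{at}-e^{-iat}|^2\,dt>0 .
$$
Thus, for $-\al<\beta\le1-\al$, the remainder in that formula can belong to $CH^\beta$ only if $f$ already belongs to $H^\beta$. The real exponential arises because the factors $\pm1/(2i)$ in Duhamel's formula are dropped in passing to the first order system in \cite[Section 2.1]{OS}.

\end{document}
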